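\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Survival and decay of quantum feedback\\ in a highly excited nanomechanical system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two nitrogen-vacancy (NV) spins attached to two coupled nanomechanical oscillators can influence each other only through their feedback on the oscillators. Singh \emph{et al.} (arXiv:2202.02345) proposed the out-of-time-ordered correlator (OTOC) of the spins as a measure of this feedback. They concluded that it disappears when the phonon number $n$ is large. We quantize their nonlinear, driven two-oscillator model and find the large-$n$ OTOC at arbitrary fixed coupling $g$ and spin splitting, with error bounds in operator norm. The answer depends on the product $\xi n$, where $\xi$ is the quartic nonlinearity. If $\xi n$ has a finite limit, the OTOC converges to $2\sin^4\alpha\,\langle\sin^2(g^2\chi/2)\rangle$, where $\alpha$ is the mixing angle of the spins and $\chi$ is a classical response function. If $\xi n\to\infty$ with both oscillators excited, the OTOC is $O((\xi n)^{-4/3})$. We obtain the leading term and show that this exponent is optimal. At high temperature $T$ the OTOC therefore vanishes if and only if $\xi T\to\infty$. Linear oscillators can entangle the spins maximally at infinite temperature, whatever the spin splitting, while any fixed $\xi>0$ destroys this entanglement.
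\end{abstract}

\section{Introduction}

A perturbation applied to one part of a quantum system spreads to the other parts, and operators that commuted at first cease to do so. The out-of-time-ordered correlator (OTOC) measures this process \cite{LO,MSS}. For two spins it is
\begin{equation}\label{otoc}
C(t)=\Tr\rho\,\hat C(t),\qquad
\hat C(t)=\tfrac12[\sigma_1^z(t),\sigma_2^z]^\dagger[\sigma_1^z(t),\sigma_2^z].
\end{equation}
Here $\rho$ is the initial state, $\sigma_1^z(t)=U^\dagger(t)\sigma_1^zU(t)$, and $U$ is the propagator of the whole system. One has $0\le\hat C\le2$. We set $\hbar=k_B=1$.

Nanomechanical resonators with magnetic tips can couple distant NV spins \cite{Rabl}. Such resonators usually carry many phonons, so one would like to know how much scrambling they transmit when they move almost classically. Singh, Sachan, Chotorlishvili, Vipin and Mishra \cite{Singh} studied this question for two spins and two coupled Duffing oscillators. With classical oscillators they found $C=0$ numerically. For the quantum case they used one linear mode in the rotating-wave and dispersive approximations, and obtained an OTOC whose frequency is proportional to $1/(2n+1)$. They concluded that feedback and entanglement disappear as $n\to\infty$, and expected nonlinearity to make only a quantitative difference.

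That calculation does not determine the limit. The dispersive approximation requires $g\sqrt n$ to be small compared with the detuning. Moreover, the factor $1/(2n+1)$ enters when the Hamiltonian is divided by $2n+1$, which changes the unit of time.

Two neighbouring problems are well understood. The first is the joint limit $n\to\infty$, $g\to0$ with $g\sqrt n$ fixed. Twyeffort Irish and Armour showed that this is the limit in which the quantum Rabi model becomes the semiclassical one \cite{IA,Coleman}. Correggi \emph{et al.} proved that the spins then evolve in a random classical field \cite{CFO,CFFM}. The same scaling is covered by Egorov theorems for particles with spin \cite{BG,GLT}. It removes the feedback at leading order.

The second is a linear oscillator coupled to conserved spin components. This problem is exactly solvable and gives gates that do not depend on temperature \cite{SM,Milburn,Rabl}. Schuetz \emph{et al.} \cite{Schuetz} obtained such a gate for transverse coupling, assuming a spin splitting much smaller than the oscillator frequency. Anharmonicity has been studied as a source of error in these gates \cite{Home,Sutherland,Johnson}.

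Here we keep $g$ fixed and treat neither the splitting nor the nonlinearity as a perturbation. To our knowledge the large-$n$ OTOC has not been determined in this setting. Section~\ref{model} describes the model. Section~\ref{results} gives the two main results, Eqs.~\eqref{R1} and \eqref{R2}. Section~\ref{thermal} applies them to thermal states and to the concurrence, and Section~\ref{concl} concludes. The proofs of the main results are in the appendices.

\section{Model}\label{model}

We take the model of Ref.~\cite{Singh} without damping and impose $[x_j,p_k]=i\delta_{jk}$. The Hamiltonian is $H=H_0+H_s$, with
\begin{align}
H_0&=\sum_{j=1}^2\Big(\frac{p_j^2}{2}+\frac{\omega_j^2x_j^2}{2}+\frac{\xi x_j^4}{4}-Fx_j\cos\Omega t\Big)+\frac D2(x_1-x_2)^2,\\
H_s&=\sum_{j=1}^2\Big(\frac{\omega_0}{2}\sigma_j^z+\frac g2x_j\tau_j^z\Big),\qquad
\tau_j^z=\cos\alpha\,\sigma_j^z+\sin\alpha\,\sigma_j^x .
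\end{align}
The parameters $\omega_{1,2}>0$, $D>0$, $g\neq0$, $\omega_0$, $\Omega$ and $\alpha$ are fixed, with $\sin\alpha\ne0$. The nonlinearity $\xi\ge0$ is bounded above and may depend on $n$. We write the quadratic potential as $\frac12x\cdot Mx$, so that $M_{jj}=\omega_j^2+D$ and $M_{12}=-D$.

The matrices $\tau^x=\sin\alpha\,\sigma^z-\cos\alpha\,\sigma^x$, $\tau^y=-\sigma^y$ and $\tau^z$ obey the Pauli algebra, and
\[
\sigma^z=\cos\alpha\,\tau^z+\sin\alpha\,\tau^x.
\]
We put $\tau^\pm=(\tau^x\pm i\tau^y)/2$ and $\kappa=\frac12\omega_0\sin\alpha$.

To describe states with of order $n$ phonons, we introduce $z=(Q_1,Q_2,P_1,P_2)$ by
\begin{equation}\label{scaling}
x_j=\sqrt{n/A}\,Q_j,\qquad p_j=\sqrt{nA}\,P_j,\qquad F=\sqrt{n/A}\,F_0 .
\end{equation}
Then $[Q_j,P_k]=i\delta_{jk}/n$. The number $A$ is the frequency scale of the motion, and there are two regimes:
\begin{enumerate}
\item \emph{Moderate nonlinearity.} Here $A=1$, and $\xi_0=\xi n$ and $F_0$ are fixed. Linear oscillators are included. For $\xi_0>0$ the classical motion is fully nonlinear and may be chaotic.
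\item \emph{Strong nonlinearity.} Here $A=(\xi n)^{1/3}\to\infty$ and $F_0$ is bounded. Every fixed Hamiltonian with $\xi>0$ is included.
\end{enumerate}

Let $\hat f=\Op(f)$ be the Weyl quantization of a function $f(z)$, which may be a spin matrix. A family of states $\rho_n$ has the \emph{classical distribution} $\mu$ if $\mu$ is a probability measure and $\Tr\rho_n\hat a\to\int a\,d\mu$ for all scalar $a\in C_c^\infty$. Coherent, number and thermal states of the oscillators are examples. The spins may be in any state, and may be correlated with the oscillators.

A \emph{cutoff} is a function $\eta\in C_c^\infty$ with $0\le\eta\le1$ that does not depend on $n$. Put $d_n^2=\Tr\rho_n(1-\hat\eta)^2$. The Cauchy--Schwarz inequality and rule (ii) below give
\begin{equation}\label{remove}
|C-\Tr\rho_n\hat\eta\hat C\hat\eta|\le2d_n(2+d_n),\qquad d_n^2\to\int(1-\eta)^2d\mu .
\end{equation}
It therefore suffices to find $\hat\eta\hat C\hat\eta$. Throughout, operator remainders are measured in operator norm and are uniform on bounded time intervals.

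We say that $f$ has \emph{scale} $L$, where $1\le L\le\sqrt n$, if $|\partial_z^\beta f|\le c_\beta L^{|\beta|}$ for all $\beta$, uniformly in $n$. We use three standard rules of the Weyl calculus \cite[Ch.~4]{Zworski}:
\begin{enumerate}
\item[(i)] If $f$ has scale $L$, then $\hat f=O(1)$ (the Calder\'on--Vaillancourt theorem).
\item[(ii)] If $f$ and $k$ have scales $L$ and $L'$, then $\hat f\hat k=\Op(fk)+O(LL'/n)$.
\item[(iii)] If $f$ and $k$ have scale $1$ and disjoint supports, one of them compact, then $\hat f\hat k=O(n^{-\infty})$. This means that the product decays faster than any power of $n$.
\end{enumerate}

\section{Results and discussion}\label{results}

\subsection{Exact form of the feedback}

The Hamiltonian is a polynomial in $x$ and $p$, so its Moyal expansion terminates. For a smooth, compactly supported, time-dependent symbol $f_s$ one finds exactly
\begin{equation}\label{duhamel}
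\frac{d}{ds}\,U^\dagger\hat f_sU=U^\dagger\Op(\cD f_s+\cR f_s)\,U,\qquad
\cD f=\partial_sf+\{f,H_0\}+i[H_s,f].
\end{equation}
In $\cD$ the braces denote the Poisson bracket in $x,p$, and the commutator is that of matrices. The remainder is $\cR=\cR_1+\cR_2+\cR_3$, where
\begin{equation}\label{Rdef}
\cR_jf=-\frac g4\big(\tau_j^z\,\partial_{p_j}f+\partial_{p_j}f\,\tau_j^z\big)\quad(j=1,2),\qquad
\cR_3f=\frac\xi4\sum_jx_j\partial_{p_j}^3f .
\end{equation}
The differentiation is legitimate because $\hat f_s$ has a Schwartz kernel and $H$ is self-adjoint on a time-independent domain. The terms $\cR_{1,2}$ are the quantum feedback of the two spins. The term $\cR_3$ is the quantum correction to the Duffing motion.

Let $z(s)$ be the classical trajectory of $H_0$ that starts at $z$. Along it $H_s$ is a sum of one-spin terms, so its propagator is a product $u=u_1\otimes u_2$, and
\begin{equation}\label{char}
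\frac d{ds}\big[u^\dagger f_s(z(s))\,u\big]=u^\dagger(\cD f_s)(z(s))\,u .
\end{equation}
Without $\cR$, an operator of spin 1 thus continues to commute with spin 2. The same factorization holds for any c-number functions $x_j(s)$, including mean-field trajectories. This explains the zeros found numerically in Ref.~\cite{Singh}.

If $g$ were of order $n^{-1/2}$, with moderate nonlinearity, $u$ would have scale $1$ and $\cR$ would be of order $1/n$. Equation~\eqref{duhamel} would then give $\hat\eta\hat C\hat\eta=O(n^{-2})$, in line with Refs.~\cite{IA,CFO,GLT}. At fixed $g$, however, $u$ has scale $\sqrt n$ and the feedback terms are of order one.

\subsection{Moderate nonlinearity}

Apply an additional constant force $b$ to the second classical oscillator:
\begin{equation}\label{classical}
\ddot Q_j+(MQ)_j+\xi_0Q_j^3=F_0\cos\Omega s+b\,\delta_{j2}.
\end{equation}
The integrated response of the first oscillator is
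\begin{equation}\label{chi}
\chi(t,z)=\frac{\partial}{\partial b}\int_0^tQ_1(s;z,b)\,ds\,\Big|_{b=0}.
\end{equation}

Let $Z$ be the set of initial points for which, at $b=0$, either $Q_1$ or $Q_2$ vanishes identically. The other coordinate must then equal $-(F_0/D)\cos\Omega s$, so $Z$ has at most two points. Trajectories are analytic in time. On a compact set disjoint from $Z$, the zeros of $Q_1$ and $Q_2$ in $[0,t]$ therefore have multiplicity at most some integer $m\ge1$. Without driving, $Z=\{0\}$ and one can always take $m=3$, since a fourfold zero forces $z=0$.

The first main result is proved in Appendix~\ref{appA}. \emph{For every cutoff $\eta$ whose support avoids $Z$,}
\begin{equation}\label{R1}
\boxed{\;\hat\eta\,\hat C(t)\,\hat\eta=2\sin^4\alpha\;\Op\Big(\eta^2\sin^2\frac{g^2\chi}{2}\Big)+O\big(n^{-1/(2m+2)}\big).\;}
\end{equation}
By Eq.~\eqref{remove}, any family of states with a classical distribution such that $\mu(Z)=0$ satisfies
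\begin{equation}\label{limit}
\lim_{n\to\infty}C(t)=2\sin^4\alpha\int\sin^2\frac{g^2\chi(t,z)}{2}\,d\mu(z).
\end{equation}
The estimate \eqref{R1} is uniform under small changes of $\xi_0$ and $F_0$. Hence Eq.~\eqref{limit} also holds when $\xi n$ and $F/\sqrt n$ merely converge.

The limit does not depend on the spin state or on $\omega_0$. It is \emph{strictly positive except at isolated times}. Indeed, Eq.~\eqref{classical} gives $\chi=Dt^5/120+O(t^6)$ for every $z$. If the limit vanished on a convergent sequence of distinct times, then for $\mu$-almost every $z$ the analytic function $\sin(g^2\chi/2)$ would vanish on that sequence. It would then vanish identically, which contradicts the short-time expansion.

For linear oscillators, $\chi$ is independent of $z$ and of the driving. If $\omega_-^2<\omega_+^2$ are the eigenvalues of $M$, then
\begin{equation}\label{chilin}
\chi(t)=\frac{D}{\omega_+^2-\omega_-^2}\left[\frac{\omega_-t-\sin\omega_-t}{\omega_-^3}-\frac{\omega_+t-\sin\omega_+t}{\omega_+^3}\right].
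\end{equation}
The prefactor equals $K/\sqrt{1+4K^2}$, where $K=D/|\omega_1^2-\omega_2^2|$ is the connectivity of Ref.~\cite{Singh}. Since $\chi$ is unbounded, the limiting OTOC reaches $2\sin^4\alpha$ at every connectivity.

Equation~\eqref{limit} has a simple interpretation. Reversing $\tau_2^z$ changes the force on the second oscillator by $g$, and hence the precession angle of the first spin by $g^2\chi$. The displacement involved is negligible compared with the amplitude. The spin, however, responds to the displacement itself and not to this ratio.

\subsection{Strong nonlinearity}

When $\xi n\to\infty$, each oscillator moves rapidly along a level curve of $e_j=P_j^2/2+Q_j^4/4$. Let $\theta_j$ be the angle variable of this quartic oscillator, measured from the right turning point. Let $\nu(e)\propto e^{1/4}$ be its frequency, and put $J_j=A\nu(e_j)$. The variables $(\theta,J)$ are coordinates in the region $e_1,e_2>0$. Along the classical trajectories of $H_0$ we define
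\begin{equation}\label{zeta}
Y(t)=\frac{\partial\theta_1(t)}{\partial J_2(0)},\qquad
\zeta(t,z)=\frac{\nu'(e_2)}{\nu(e_1)}\,Q_1(t)\,Q_2(0)\,Y(t),
\end{equation}
where $e_{1,2}$ are the initial values. Both functions remain bounded as $A\to\infty$ on compact subsets of this region.

The second main result is proved in Appendix~\ref{appB}. \emph{For every cutoff $\eta=\eta(e_1,e_2)$ supported in $e_1,e_2>0$,}
\begin{equation}\label{R2}
\boxed{\;\hat\eta\,\hat C(t)\,\hat\eta=\frac{g^4\sin^4\alpha}{2(\xi n)^{4/3}}\,\Op(\eta^2\zeta^2)+O\big((\xi n)^{-5/3}\big).\;}
\end{equation}
The estimate is uniform in $\xi$, so it covers the whole range from $\xi\gg1/n$ to $\xi$ of order one. Together with Eq.~\eqref{remove}, it gives $C\to0$ whenever $\mu$ assigns no weight to the set $e_1e_2=0$. It gives $C=O((\xi n)^{-4/3})$ whenever $d_n=O(n^{-\infty})$ for one such cutoff.

The exponent $4/3$ cannot be improved. Take $F=0$ and release both oscillators from rest at $Q_1=Q_2=1$. More precisely, call this point $z_*$ and use the coherent state with Wigner function proportional to $\exp(-n|z-z_*|^2)$. Appendix~\ref{appC} shows that, for any spin state,
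\begin{equation}\label{sharp}
C(t)=\frac{g^4\sin^4\alpha}{8(\xi n)^{4/3}}\,\mathrm{cn}^2(At)\Big(t-\frac{\sin\Lambda t}{\Lambda}\Big)^2+O\big((\xi n)^{-3/2}\big),\qquad\Lambda=\sqrt{2D/3}.
\end{equation}
Here $\mathrm{cn}$ is the Jacobi function of modulus $1/\sqrt2$. The frequency $\Lambda$ is that of small phase oscillations in the nonlinear resonance \cite{Chirikov} between the two oscillators.

\section{Thermal case: OTOC and concurrence}\label{thermal}

Let $F=0$. We consider either the Gibbs state of $H$, or the product of a spin state with the Gibbs state of $H_0$. Choose $n$ so that $T=nA$. Then $\xi T=\xi n$ in the moderate regime, and $\xi T=A^4$ in the strong regime. The classical distribution is $d\mu\propto e^{-h}dz$, where in the two regimes
\[
h=\tfrac12|P|^2+\tfrac12Q\cdot MQ+\tfrac14\xi_0(Q_1^4+Q_2^4)\qquad\text{and}\qquad h=e_1+e_2 .
\]
This is the usual classical limit of a Gibbs state. The spin terms of $H/T$ are bounded by $o(1)(1+|Q|^2)$. The Berezin--Lieb inequalities \cite{Simon} bound a partition function by the classical integrals of its upper and lower symbols. They give $(2\pi/n)^2\Tr e^{-H/T+\lambda\hat a}\to4\int e^{-h+\lambda a}dz$ for real $a\in C_c^\infty$, and convexity permits differentiation at $\lambda=0$. The same argument applies to $H_0$.

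These distributions have densities, so the exceptional sets of Section~\ref{results} carry no weight. If $\xi T\to\infty$, Eq.~\eqref{R2} gives $C\to0$. Otherwise $\xi T$ converges along a subsequence, on which the limit \eqref{limit} is positive at all but isolated times. Thus, as $T\to\infty$,
\begin{equation}\label{iff}
C(t)\to0\ \text{ for all }t\quad\Longleftrightarrow\quad\xi T\to\infty .
\end{equation}
For a fixed Hamiltonian, the feedback survives at infinite temperature exactly when $\xi=0$.

The cases $\xi=0$ and $\xi>0$ also differ in the entanglement that they generate. Start the spins in the $\sigma^z$ basis state $|01\rangle$ and the oscillators in their Gibbs state. Let $\mathcal C[t]$ be the concurrence \cite{Wootters} of the reduced spin state.

First let $\xi=0$, and suppose that $\omega_\pm t_*$ are multiples of $2\pi$. By Eq.~\eqref{freeze} below, as $T\to\infty$ we may replace $H$ by $H'=H-\kappa(\tau_1^x+\tau_2^x)$. This Hamiltonian is solved by completing the square, as in Refs.~\cite{Milburn,Schuetz}. Up to a phase and one-spin rotations about the $\tau^z$ axes, its propagator at $t_*$ is
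\[
\exp\big[\tfrac i4g^2t_*(M^{-1})_{12}\,\tau_1^z\tau_2^z\big].
\]
Equation~\eqref{chilin} gives $t_*(M^{-1})_{12}=\chi(t_*)$. A pure state with amplitudes $a_{\pm\pm}$ in the $\tau^z$ basis has concurrence $2|a_{++}a_{--}-a_{+-}a_{-+}|$. Therefore
\begin{equation}\label{conc}
\lim_{T\to\infty}\mathcal C[t_*]=\sin^2\alpha\,\Big|\sin\frac{g^2\chi(t_*)}2\Big|=\lim_{T\to\infty}\sqrt{C(t_*)/2}.
\end{equation}
For example, take $\omega_1=\omega_2=1$, $D=3/2$, $g^2=4/3$, $\alpha=\pi/2$ and $t_*=2\pi$. Then $\chi(t_*)=3\pi/4$, so $C\to2$ and $\mathcal C\to1$ for \emph{every} $\omega_0$. In the undamped system, heating thus removes the need for the small splitting assumed in Ref.~\cite{Schuetz}.

Now let $\xi T\to\infty$. For any spin observable $S$, Eq.~\eqref{egorov} below gives
\[
U^\dagger\hat\eta SU=\Op(\eta\,u^\dagger Su)+O(A^{-1}),
\]
with a symbol of scale $\sqrt{n/A}$. Passing to anti-Wick quantization convolves this symbol with a Gaussian of variance $1/(2n)$, which changes it by $O(A^{-1})$. Up to this error, the expectation value is that of $S$ in the matrix
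\[
\int\eta\;(u_1\otimes u_2)|01\rangle\langle01|(u_1\otimes u_2)^\dagger\,d\mu_H ,
\]
where $\mu_H\ge0$ is the Husimi distribution of the oscillators. This matrix is separable. The case $S=1$ shows that removing the cutoff costs at most $\|S\|(d_n+O(A^{-1}))$, which can be made arbitrarily small. Hence the spin state approaches the separable set, and $\mathcal C[t]\to0$ for every $t$.

\section{Conclusions}\label{concl}

We have determined the OTOC of two NV spins coupled through highly excited Duffing oscillators at fixed spin--phonon coupling. A large phonon number alone does not remove the quantum feedback. When $\xi n$ has a finite limit, the OTOC converges to a nonzero function of the classical response. For linear oscillators the spins can even become maximally entangled at infinite temperature. The decay anticipated in Ref.~\cite{Singh} does occur when $\xi n\to\infty$. It is caused by the nonlinearity, and its optimal exponent is $4/3$.

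The results concern the undamped system on bounded time intervals. We do not claim that the remainder in Eq.~\eqref{R1} is optimal. For Gibbs states with $\xi T\to\infty$ we have proved decay but not a rate. A rate would require control of the region in which one oscillator has little energy.

\appendix

\section{Appendix: Calculation of the OTOC for moderate nonlinearity}\label{appA}

Put $\varepsilon=n^{-1/2}$ and $\delta=n^{-1/(2m+2)}$. Let $U'$ be the propagator of $H'=H-\kappa(\tau_1^x+\tau_2^x)$, which conserves $\tau_1^z$ and $\tau_2^z$. In this appendix a prime refers to $H'$. Let $\phi_s$ be the flow of Eq.~\eqref{classical} at $b=0$. In scaled variables,
\[
\partial_p=\varepsilon\partial_P,\qquad \cR_3=\tfrac14\xi_0\varepsilon^4\sum_jQ_j\partial_{P_j}^3 .
\]

\paragraph{Transport of the cutoff.}
The function $\eta_s=\eta\circ\phi_s^{-1}$ satisfies $\cD\eta_s=0$ and $\cR\eta_s=O(\varepsilon)$. By Eq.~\eqref{duhamel},
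\begin{equation}\label{transport}
U(s)\hat\eta=\hat\eta_sU(s)+O(\varepsilon),\qquad U'(s)\hat\eta=\hat\eta_sU'(s)+O(\varepsilon).
\end{equation}
Spin matrices commute with $\hat\eta_s$. Hence $\hat\eta$ commutes with every evolved spin matrix up to $O(\varepsilon)$.

\paragraph{Evolution under $H'$.}
Let $\Pi_r$ project on $\tau_2^z=r=\pm1$. Let $\phi^r_s$ and $Q^r$ denote the flow and the trajectories of Eq.~\eqref{classical} with $b=-g\varepsilon r/2$. Define
\[
f_s=\tau_1^+\sum_r\Pi_r\;k_s^r\circ(\phi_s^r)^{-1},\qquad
k_s^r(z)=\eta(z)\exp\Big[i\int_s^t\Big(\omega_0\cos\alpha+\frac g\varepsilon Q_1^r(s';z)\Big)ds'\Big].
\]
This symbol has scale $\sqrt n$. We have $\cR_1f=0$, because $\tau_1^z$ and $\tau_1^+$ anticommute. In the sector $r$, the term $\cR_2$ equals $b\,\partial_{P_2}$, so it turns transport along $\phi$ into transport along $\phi^r$. The derivative of the exponential cancels the commutator $i[H_s',f]=i(\omega_0\cos\alpha+gx_1)f$. Consequently
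\[
(\cD'+\cR)f=\cR_3f=O(\varepsilon^4\varepsilon^{-3})=O(\varepsilon)
\]
as a symbol of scale $\sqrt n$.

At the final time, $f_t=\eta_t\tau_1^++O(\varepsilon)$. At the initial time we expand in $b$:
\[
\frac g\varepsilon\int_0^tQ_1^r\,ds=\frac g\varepsilon\int_0^tQ_1\,ds-r\varphi+O(\varepsilon),\qquad\varphi=\frac{g^2\chi}{2}.
\]
The remainder is $O(\varepsilon)$ with all its derivatives. Equations~\eqref{duhamel} and \eqref{transport} now give, for any cutoff,
\begin{equation}\label{tauplus}
\tau_1^+(t)'\hat\eta=\Op\big(\eta\,\tau_1^+e^{i\Theta-i\varphi\tau_2^z}\big)+O(\varepsilon),\qquad
\Theta=\omega_0t\cos\alpha+\frac g\varepsilon\int_0^tQ_1\,ds .
\end{equation}
Taking the adjoint gives the formula for $\tau_1^-$. Exchanging the indices gives the formulas for $\tau_2^\pm$.

\paragraph{Removal of the transverse terms.}
A strong oscillating bias is known to suppress transitions in a two-level system \cite{SAN}. We need the corresponding statement for the quantized nonlinear oscillators. Set
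\[
B(s)=\int_0^s[\tau_1^x(s')'+\tau_2^x(s')']\,ds' .
\]
By Eq.~\eqref{tauplus}, $B(s)\hat\eta$ is, up to $O(\varepsilon)$, the quantization of a sum of terms
\begin{equation}\label{osc}
\int_0^se^{\pm ig\psi_j(s',z)/\varepsilon}\,a(s',z)\,ds',\qquad\partial_{s'}\psi_j=Q_j .
\end{equation}
The amplitudes $a$ are smooth, independent of $n$, and supported in $\operatorname{supp}\eta$. Applying $(\varepsilon\partial_z)^\beta$ gives integrals of the same form, with amplitudes bounded in $C^1$.

By compactness, $\max_{0\le k\le m}|\partial_s^kQ_j|\ge2c_0>0$ on $[0,t]\times\operatorname{supp}\eta$. For each $z$ we can therefore divide $[0,t]$ into a bounded number of intervals, on each of which one of these derivatives exceeds $c_0$ in modulus. If it is the one with $k=0$, integration by parts gives $O(\varepsilon)$. Otherwise we use van der Corput's lemma \cite[Ch.~VIII, \S1.2]{Stein}: if $|\psi^{(l)}|\ge c_0$ on an interval and $l\ge2$, then
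\[
\Big|\int e^{i\lambda\psi}a\,ds\Big|\le c_l\,|c_0\lambda|^{-1/l}\Big(\sup|a|+\int|\dot a|\,ds\Big).
\]
Here $l=k+1\le m+1$. Hence the symbol \eqref{osc} is $\delta$ times a symbol of scale $\sqrt n$, and rule (i) gives $B(s)\hat\eta=O(\delta)$. The lower bound on the derivatives persists under small changes of $\xi_0$ and $F_0$, which gives the uniformity stated in the text.

Next we integrate by parts at the operator level, as in Ref.~\cite{Burgarth}. The unitary $\Gamma=U^\dagger U'$ obeys $\dot\Gamma=i\kappa\Gamma\dot B$, so
\[
\Gamma(t)-1=i\kappa\Gamma(t)B(t)+\kappa^2\int_0^t\Gamma\dot BB\,ds .
\]
Since $\|\dot B\|\le2$, we get $(\Gamma-1)\hat\eta=O(\delta)$. By unitarity the same holds for $\Gamma^\dagger$, and
\begin{equation}\label{freeze}
[U(t)-U'(t)]\,\hat\eta=O(\delta).
\end{equation}
Now $\sigma_1^z(t)=\Gamma\sigma_1^z(t)'\Gamma^\dagger$, and $\hat\eta$ commutes with $\sigma_1^z(t)'$ up to $O(\varepsilon)$. It follows that $\sigma_1^z(t)\hat\eta=\sigma_1^z(t)'\hat\eta+O(\delta)$.

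\paragraph{The commutator.}
Put $X=\tau_1^x(t)'$. Because $H'$ conserves $\tau_1^z$ and $\tau_2^z$,
\[
[\sigma_1^z(t),\sigma_2^z]\,\hat\eta=\sin^2\alpha\,[X,\tau_2^x]\,\hat\eta+O(\delta).
\]
Equation~\eqref{tauplus} gives $X\hat\eta=\Op(\eta w)+O(\varepsilon)$, where
\[
w=(e^{i\Theta}\tau_1^++e^{-i\Theta}\tau_1^-)\,e^{i\varphi\tau_1^z\tau_2^z},\qquad
[w,\tau_2^x]=w\,k\,\tau_2^x,\qquad k=1-e^{-2i\varphi\tau_1^z\tau_2^z}.
\]
The symbol $\eta k$ has scale $1$. Take a cutoff $\tilde\eta$ equal to $1$ on $\operatorname{supp}\eta$. Rule (ii) and Eq.~\eqref{tauplus} for $\tilde\eta$ give
\[
\Op(\eta wk)=\Op(\tilde\eta w)\Op(\eta k)+O(\varepsilon)=X\Op(\eta k)+O(\varepsilon).
\]
Therefore
\[
[\sigma_1^z(t),\sigma_2^z]\,\hat\eta=\sin^2\alpha\;X\Op(\eta k)\,\tau_2^x+O(\delta).
\]
The operator $X$ is unitary, and $k^\dagger k=4\sin^2\varphi$ is a scalar. Multiplying by the adjoint and using rule (ii) proves Eq.~\eqref{R1}.

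\section{Appendix: Calculation of the OTOC for strong nonlinearity}\label{appB}

Put $N=\xi^{-1/2}$, which is bounded away from zero. Then $x=NAQ$, $p=NA^2P$ and $n=N^2A^3$. We write $\nu_j=\nu(e_j)$ and $\nu_j'=\nu'(e_j)$. All estimates are made on a fixed compact subset of $e_1,e_2>0$.

\paragraph{Classical motion.}
With $W_j=F_0\cos\Omega s-(MQ)_j$, the equations of motion are $\dot Q_j=AP_j$ and $\dot P_j=-AQ_j^3+W_j/A$. Hence $\dot e_j=O(A^{-1})$, and
\begin{equation}\label{aa}
\dot\theta_j=J_j+A^{-1}W_j\,\partial_{P_j}\theta_j,\qquad\dot J_j=\nu_j'P_jW_j .
\end{equation}
A fixed smooth function of $z$ has bounded derivatives in $(\theta,J)$, and each $J$ derivative gains a factor $A^{-1}$. All derivatives of positive order of the vector field \eqref{aa} are therefore bounded. By Gronwall's inequality, the same is true of the flow and of its inverse.

Let $\cS$ be the class of symbols with $|\partial_{\theta,J}^\beta f|\le c_\beta N^{|\beta|}$ for all $\beta$. Remainders of symbols in this appendix are understood in $\cS$. We have
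\begin{equation}\label{dP}
\partial_{P_j}=A\nu_j'P_j\,\partial_{J_j}+(\partial_{P_j}\theta_j)\,\partial_{\theta_j},
\end{equation}
and a similar formula holds for $\partial_{Q_j}$. Elements of $\cS$ thus have scale $NA=\sqrt{n/A}$. For them the error in rule (ii) is $O(A^{-1})$, and
\begin{equation}\label{Rsize}
\cR_{1,2}f=O(A^{-1}),\qquad\cR_3f=O(A^{-2}).
\end{equation}

\paragraph{Spin motion.}
The ratio $Q/\nu$ depends only on $\theta$ and has zero mean. It is therefore the derivative of a periodic function $\Phi(\theta)$. By Eq.~\eqref{aa},
\begin{equation}\label{Phi}
\frac d{ds}\Phi(\theta_j(s))=AQ_j(s)+A^{-1}r_j(s),
\end{equation}
where $r_j$ is bounded with all its derivatives in the initial $(\theta,J)$. The unitary matrix $v_j=e^{igN\Phi(\theta_j(s))\tau_j^z/2}u_j$ evolves with the Hermitian generator
\[
\frac{\omega_0}2\,e^{igN\Phi\tau_j^z/2}\sigma_j^ze^{-igN\Phi\tau_j^z/2}-\frac{gN}{2A}\,r_j\tau_j^z .
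\]
The derivatives of order $l\ge1$ of this generator, and of $v_j(0)$, are $O(N^l)$. Duhamel's formula and induction on $l$ give $v_j\in\cS$, and hence $u_j\in\cS$.

By Eq.~\eqref{char}, we can now solve $\cD f=k$ in $\cS$ for any source and any final value in $\cS$. If both act trivially on spin 2, so does the solution. Moreover, $\eta(z(t))=\eta(z)+O(A^{-1})$ for a cutoff $\eta(e_1,e_2)$. Equations~\eqref{duhamel} and \eqref{Rsize} then give, for any spin matrix $S$,
\begin{equation}\label{egorov}
U^\dagger\hat\eta SU=\Op(\eta\,u^\dagger Su)+O(A^{-1}).
\end{equation}
The OTOC requires two further orders.

\paragraph{Localization.}
Choose cutoffs $\eta=\eta_0,\eta_1,\eta_2,\eta_3$ that depend only on $(e_1,e_2)$, each equal to $1$ near the support of the preceding one. For $l\ge1$, the symbol $(\cD+\cR)\eta_l$ is $A^{-1}$ times a symbol of scale $1$, and it vanishes near $\operatorname{supp}\eta_{l-1}$. Put
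\[
a_l=\sup_{0\le s\le t}\|(1-\hat\eta_l)U(s)\hat\eta\| .
\]
Equation~\eqref{duhamel} and rule (iii) give $a_l\le\mathrm{const}\cdot A^{-1}a_{l-1}+O(n^{-\infty})$. Hence $a_3=O(A^{-3})$, and
\begin{equation}\label{loc}
[\sigma_1^z(t),\sigma_2^z]\,\hat\eta=[U^\dagger\hat\eta_3\sigma_1^zU,\sigma_2^z]\,\hat\eta+O(A^{-3}).
\end{equation}

\paragraph{Feedback of the second spin.}
We first omit $\cR_2$. Let $f=f^{(0)}+f^{(1)}+f^{(2)}$, where
\[
\cD f^{(0)}=0,\quad f^{(0)}_t=\eta_3\sigma_1^z;\qquad
\cD f^{(l)}=-(\cR_1+\cR_3)f^{(l-1)},\quad f^{(l)}_t=0\quad(l=1,2).
\]
Then $f^{(l)}=O(A^{-l})$ and $f$ acts trivially on spin 2. Also,
\[
(\cD+\cR_1+\cR_3)f=O(A^{-3}),\qquad\cD f=O(A^{-1}).
\]
Put $f_J=N^{-1}\partial_{J_2}f$ and $f_\theta=N^{-1}\partial_{\theta_2}f$, which belong to $\cS$. We differentiate the last relation and use Eq.~\eqref{aa}. The derivatives of $H_s$ with respect to $J_2$ and $\theta_2$ commute with $f$, so
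\begin{equation}\label{slow}
\cD f_J=-f_\theta+O(A^{-1}),\qquad\cD f_\theta=O(1).
\end{equation}
By Eq.~\eqref{dP}, the omitted term is
\[
\cR_2f=-\frac g{2A^2}\,\tau_2^z\big[A\nu_2'P_2f_J+(\partial_{P_2}\theta_2)f_\theta\big].
\]

We show that this is a total derivative up to $O(A^{-3})$. The operator $\cD$ obeys the product rule, and
\begin{equation}\label{bloch}
\cD Q_j=AP_j,\qquad\cD\tau_j^z=2\kappa\tau_j^y,\qquad\cD\tau_j^x=-(gNAQ_j+\omega_0\cos\alpha)\tau_j^y .
\end{equation}
The function $\partial_{P_2}\theta_2+\nu_2'Q_2$ changes sign under $\theta_2\to\theta_2+\pi$. It therefore equals $\nu_2\partial_{\theta_2}G$ for a smooth function $G(e_2,\theta_2)$ that is periodic in $\theta_2$. Define
\[
c=\nu_2'Q_2\tau_2^zf_J,\qquad\tilde c=G\tau_2^zf_\theta+\frac{2\kappa}{gN}\,\nu_2'\tau_2^xf_J .
\]
Both symbols are in $\cS$. Equations~\eqref{slow} and \eqref{bloch} give
\begin{align*}
\cD c&=A\nu_2'P_2\tau_2^zf_J+2\kappa\nu_2'Q_2\tau_2^yf_J-\nu_2'Q_2\tau_2^zf_\theta+O(A^{-1}),\\
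A^{-1}\cD\tilde c&=(\partial_{P_2}\theta_2+\nu_2'Q_2)\tau_2^zf_\theta-2\kappa\nu_2'Q_2\tau_2^yf_J+O(A^{-1}).
\end{align*}
The sum of these two lines is $-(2A^2/g)\cR_2f+O(A^{-1})$. By Eq.~\eqref{Rsize}, the corrected symbol
\[
\tilde f=f+\frac g{2A^2}\Big(c+\frac{\tilde c}A\Big)
\]
thus satisfies $(\cD+\cR)\tilde f=O(A^{-3})$. Its final value is $\eta_3\sigma_1^z+O(A^{-3})$, because $\partial_{J_2}\eta_3=O(A^{-1})$. Hence $U^\dagger\hat\eta_3\sigma_1^zU=\Op(\tilde f_0)+O(A^{-3})$. Since $[\tau^z,\sigma^z]=2i\sin\alpha\,\tau^y$, we obtain
\begin{equation}\label{comm}
[U^\dagger\hat\eta_3\sigma_1^zU,\sigma_2^z]=\frac{ig\sin\alpha}{A^2}\Op\big(\nu_2'Q_2\tau_2^yf_J|_{s=0}\big)+O(A^{-3}).
\end{equation}

\paragraph{Response of the first spin.}
Write $\tilde\tau^a(s)=u_1^\dagger(s)\tau_1^au_1(s)$. From $f_0=\eta_3\,u_1^\dagger\sigma_1^zu_1+O(A^{-1})$, with $u_1=u_1(t)$, we find
\[
f_J|_{s=0}=\eta_3\big[u_1^\dagger\sigma_1^zu_1,\;N^{-1}u_1^\dagger\partial_{J_2}u_1\big]+O(A^{-1}).
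\]
Duhamel's formula gives
\[
N^{-1}u_1^\dagger\partial_{J_2}u_1=-\frac{ig}2\int_0^t\tilde\tau^z(s)\,A\,\partial_{J_2}Q_1(s)\,ds .
\]
Differentiating Eq.~\eqref{Phi} shows that $A\,\partial_{J_2}Q_1=\frac d{ds}(YQ_1/\nu_1)+O(A^{-1})$. Since $Y(0)=0$, the integral equals
\[
\frac{Y(t)Q_1(t)}{\nu_1}\,\tilde\tau^z(t)-2\kappa\int_0^t\frac Y{\nu_1}\,Q_1\tilde\tau^y\,ds+O(A^{-1}).
\]
By Eq.~\eqref{bloch},
\[
Q_1\tilde\tau^y=-\frac1{gNA}\Big(\frac{d\tilde\tau^x}{ds}+\omega_0\cos\alpha\,\tilde\tau^y\Big).
\]
The time derivative of $Y/\nu_1$ is $O(1)$. One more integration by parts therefore shows that the remaining integral is $O(A^{-1})$. Thus
\[
f_J|_{s=0}=-g\sin\alpha\;\eta_3\,\frac{Y(t)Q_1(t)}{\nu_1}\,\tilde\tau^y(t)+O(A^{-1}).
\]
Within this error, $\nu_1$ may be taken at the initial time. Inserting the result into Eqs.~\eqref{comm} and \eqref{loc} gives
\[
[\sigma_1^z(t),\sigma_2^z]\,\hat\eta=-\frac{ig^2\sin^2\alpha}{A^2}\Op\big(\eta\,\zeta\,\tilde\tau^y(t)\,\tau_2^y\big)+O(A^{-3}).
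\]
The matrix $\tilde\tau^y\tau_2^y$ is unitary. Multiplying by the adjoint and using rule (ii) proves Eq.~\eqref{R2}.

\section{Appendix: Calculation of the OTOC for synchronized oscillators}\label{appC}

Choose $\eta=1$ near $z_*$, so that $d_n=O(n^{-\infty})$. The symbol $\eta^2\zeta^2$ has scale $\sqrt{n/A}$, while the Wigner function has width $n^{-1/2}$. The expectation value of $\Op(\eta^2\zeta^2)$ is therefore $\zeta(t,z_*)^2+O(A^{-1/2})$. At $z_*$ we have $e_1=e_2=1/4$ and $\nu'/\nu=1/(4e)=1$, so $\zeta=Q_1(t)Y(t)$.

Let $Q(\theta),P(\theta)$ describe the quartic orbit with $e=1/4$, and let $\nu,\nu'$ refer to this orbit. Substitute $\theta_j=A\nu s+\vartheta_j$ and $J_j=A\nu+y_j$ in Eq.~\eqref{aa}. With $k\ne j$, this gives
\[
\dot\vartheta_j=y_j+O(A^{-1}),\qquad
\dot y_j=\nu'P(\theta_j)\big[DQ(\theta_k)-M_{jj}Q(\theta_j)\big]+O(A^{-1}).
\]
The remainders keep their order under differentiation in $\vartheta$ and $y$, and the leading terms are periodic in $A\nu s$. By the first-order averaging theorem \cite[Ch.~2]{SVM}, solutions differ from those of the averaged system by $O(A^{-1})$ on bounded time intervals. The same holds for the variational equations, which have the same form. Since $\overline{PQ}=0$, the averaged system is
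\[
\ddot\vartheta_j=D\nu'\;\overline{P(\theta)\,Q(\theta+\vartheta_k-\vartheta_j)},
\]
where the bar denotes the average over $\theta$.

Our initial data give the solution $\vartheta_1=\vartheta_2=0$, and hence $Q_1(t)=\mathrm{cn}(At)+O(A^{-1})$. To linearize about this solution we use $P=\nu\,\partial_\theta Q$ and the virial relation $\overline{P^2}=4e/3=1/3$. They give $\nu'\,\overline{P\,\partial_\theta Q}=1/3$. The derivatives $Y_j=\partial\vartheta_j/\partial y_2(0)$ thus obey
\[
\ddot Y_1=\frac D3(Y_2-Y_1),\qquad\ddot Y_2=\frac D3(Y_1-Y_2),
\]
with $\dot Y_2(0)=1$ and all other initial values zero. It follows that
\[
Y(t)=\frac12\Big(t-\frac{\sin\Lambda t}\Lambda\Big)+O(A^{-1}),\qquad\Lambda^2=\frac{2D}3 .
\]
Substitution into Eq.~\eqref{R2} gives Eq.~\eqref{sharp}.

\end{document}
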